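\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\newtheorem*{mainthm}{Theorem~\ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\PN}{\mathcal{P}(\mathbb{N})}

\begin{document}

\title{A Short Proof of the Local Martin Theorem in the Enumeration Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  The first part of Martin's Conjecture has a local form in the enumeration degrees, due to Nakid Cordero: a non-constant uniformly invariant function on the degree of a set $A$ takes values above $A$ or above the skip of $A$. We give a short, self-contained proof that does not construct a computable uniformity function. A non-constant function must react to one extra bit attached to its input, and a shift lets us copy any bit of the input into that position.
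\end{abstract}

\maketitle

\section{Introduction}

Martin's Conjecture is an attempt to explain why so few operations on the Turing degrees are met in practice. Its first part predicts that, under the Axiom of Determinacy, a Turing invariant function is increasing on a cone unless its degree is constant on a cone. Slaman and Steel \cite{SS} confirmed this for uniformly invariant functions. Bard later found that their dichotomy is already present inside each Turing degree, where it needs no determinacy.

\begin{theorem}[Bard \cite{Bard}]\label{thm:bard}
  Every non-constant uniformly Turing invariant function $f\colon\deg_T(A)\to\PN$ satisfies $A\leq_T f(A)$.
\end{theorem}

In the enumeration degrees the conclusion has to be weakened, since the skip $A^\diamond$ of Andrews et al.\ \cite{Skip} is uniformly invariant and need not lie above $A$. The main theorem of Nakid Cordero \cite[Theorem 5.1]{NC} says that allowing for the skip is enough.

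\begin{mainthm}[Nakid Cordero]
  For every $A\subseteq\N$, every non-constant uniformly $e$-invariant function $f\colon\deg_e(A)\to\PN$ satisfies
  \[A\leq_e f(A)\quad\text{or}\quad A^\diamond\leq_e f(A).\]
\end{mainthm}

The proofs in \cite{Bard} and \cite{NC} both begin by making the uniformity function computable. To do so, they factor an arbitrary equivalence into fixed moves that write two indices into the oracle, run a universal machine on them, and erase them again. In \cite[Lemmas 4.1 and 4.2]{NC} this takes six operators, a chain of nine equivalences, and a calculus of pairs of indices. Two more lemmas \cite[Lemmas 5.2 and 5.3]{NC} find nested sets on which $f$ differs, and a computable family of equivalences then switches between these sets.

Our proof uses no computable uniformity function and stores no indices in the oracle. We show that, for \emph{any} $C$ in the degree, $f$ distinguishes $C\oplus\varnothing$ from one of $C\oplus\{0\}$ and $C\oplus\{1\}$. We may therefore let $C$ be a copy of the very set that we want to recover, and there is only one bit to switch. To query $C$, we shift it, copy the bit at the origin, and shift back.

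Several ideas are inherited. It was Bard who noticed that powers of a fixed value of the uniformity function can be computed, and who recovered the input from a single number on which two values of $f$ disagree. The way the skip emerges from this last step is due to Nakid Cordero, and the projection that ends our Lemma~\ref{lem:flag} is used as in \cite[Lemma 5.2]{NC}. Conjugating a one-bit operation by a shift is familiar from the lamplighter group. A related use of the shift appears in work of Kjos-Hanssen on automorphisms of the Turing degrees \cite[Lemma 12]{KH}.

Section~\ref{sec:prelim} recalls the definitions, and Section~\ref{sec:unif} restates uniformity in terms of operators. The proof is in Section~\ref{sec:local}, where we also check that it gives Theorem~\ref{thm:bard}. We work in $ZF$ throughout.

\section{Enumeration Operators and the Skip}\label{sec:prelim}

We write $X\oplus Y=\{2x\mid x\in X\}\cup\{2y+1\mid y\in Y\}$, and we code finite sets by their canonical indices.

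\begin{definition}[Friedberg and Rogers \cite{FR}]
  An \emph{enumeration operator} is a c.e.\ set $\Gamma$ of \emph{axioms} $\langle n,D\rangle$, with $D$ finite. It acts on sets by
  \[\Gamma(X)=\{n\mid \langle n,D\rangle\in\Gamma\text{ for some }D\subseteq X\}.\]
  We write $Y\leq_e X$ if $Y=\Gamma(X)$ for some $\Gamma$, and $X\equiv_e Y$ if each set reduces to the other. The equivalence class of $A$ is $\deg_e(A)$.
\end{definition}

From now on, ``operator'' means enumeration operator, and $\{\Gamma_i\}_{i\in\N}$ is their standard numbering. Operators compose effectively: $\Gamma\Delta$ has an axiom $\langle n,D_1\cup\dots\cup D_k\rangle$ whenever $\langle n,\{x_1,\dots,x_k\}\rangle\in\Gamma$ and $\langle x_j,D_j\rangle\in\Delta$ for each $j$.

Let $K_A=\{\langle i,n\rangle\mid n\in\Gamma_i(A)\}$. Running all the operators at once gives $K_A\leq_e A$, and $A$ is a column of $K_A$, so $K_A\equiv_e A$. The \emph{skip} of $A$ \cite{Skip} is the complement $A^\diamond=\overline{K_A}$.

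\section{Uniformity and Reversible Operators}\label{sec:unif}

Say that $X\equiv_e Y$ \emph{via} $\langle i,j\rangle$ if $X=\Gamma_i(Y)$ and $Y=\Gamma_j(X)$.

\begin{definition}
  A function $f\colon\deg_e(A)\to\PN$ is \emph{uniformly $e$-invariant} if there is a \emph{uniformity function} $u\colon\N\to\N$, not assumed computable, such that $f(X)\equiv_e f(Y)$ via $u(\langle i,j\rangle)$ whenever $X,Y\in\deg_e(A)$ and $X\equiv_e Y$ via $\langle i,j\rangle$.
\end{definition}

Call an operator $\Gamma$ \emph{reversible} on a family $\mathcal{X}\subseteq\deg_e(A)$ if a single operator $\Delta$ undoes it there, meaning that $\Delta(\Gamma(X))=X$ for all $X\in\mathcal{X}$. In that case $X\equiv_e\Gamma(X)$ via the same pair of indices for all $X\in\mathcal{X}$. So $\Gamma$ maps $\mathcal{X}$ into $\deg_e(A)$, and the value of $u$ at this pair supplies an operator $\Gamma^*$ with
\begin{equation}\label{eq:star}
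  f(\Gamma(X))=\Gamma^*(f(X))\qquad\text{for all }X\in\mathcal{X}.\tag{$*$}
\end{equation}
Uniformity will be used only in this form. For example, the projection $\Pi(X\oplus Y)=X$ is reversible on $\{B\oplus\{0\}\mid B\in\deg_e(A)\}$, since $X\mapsto X\oplus\{0\}$ undoes it.

\section{The Local Result}\label{sec:local}

\begin{theorem}[Nakid Cordero \cite{NC}]\label{thm:main}
  For every $A\subseteq\N$, every non-constant uniformly $e$-invariant function $f\colon\deg_e(A)\to\PN$ satisfies
  \[A\leq_e f(A)\quad\text{or}\quad A^\diamond\leq_e f(A).\]
\end{theorem}

Fix such $A$ and $f$. We need one lemma, which says that $f$ can tell two flags apart. The reason is that a flag can decide whether an operator is applied.

\begin{lemma}\label{lem:flag}
  If $C\in\deg_e(A)$, then $f(C\oplus\{0\})\neq f(C\oplus\{1\})$.
\end{lemma}

\begin{proof}
  Suppose that both values equal $V$. Let $B\in\deg_e(A)$, and take operators with $\Phi(C)=B$ and $\Psi(B)=C$. Let $\Gamma$ apply $\Phi$ under the flag $0$ and copy its input under the flag $1$:
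  \[\Gamma(X\oplus Y)=\bigl(\{x\in\Phi(X)\mid 0\in Y\}\cup\{x\in X\mid 1\in Y\}\bigr)\oplus Y.\]
  This operator sends $C\oplus\{0\}$ to $B\oplus\{0\}$ and fixes $C\oplus\{1\}$. It is reversible on these two inputs, because the same formula with $\Psi$ in place of $\Phi$ undoes it. By \eqref{eq:star},
  \[f(B\oplus\{0\})=\Gamma^*(V)=f(C\oplus\{1\})=V.\]
  Applying \eqref{eq:star} to the projection gives $f(B)=\Pi^*(V)$. Neither $\Pi^*$ nor $V$ depends on $B$, so $f$ is constant, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $C=\{2n\mid n\in K_A\}\in\deg_e(A)$. By Lemma~\ref{lem:flag}, there is $b\in\{0,1\}$ with $f(C\oplus\{b\})\neq f(C\oplus\varnothing)$. Fix a number $m$ that belongs to exactly one of these two sets.

  Let $\pi$ be the computable permutation
  \[\cdots\mapsto4\mapsto2\mapsto0\mapsto1\mapsto3\mapsto5\mapsto\cdots\]
  of $\N$, and consider a shift, a test, and a shift back:
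  \[
    L(X)=\pi[X],\qquad
    T(X)=\begin{cases}X\oplus\{b\}&\text{if }0\in X,\\ X\oplus\varnothing&\text{if }0\notin X,\end{cases}\qquad
    R(X\oplus Y)=\pi^{-1}[X]\oplus Y.
  \]
  All three are operators reversible on the whole degree. Indeed, $L$ and $R$ are induced by computable permutations, while $T$ has the axioms $\langle 2b+1,\{0\}\rangle$ and $\langle 2x,\{x\}\rangle$ for $x\in\N$, and is undone by $\Pi$. Since $\pi^n(2n)=0$, we have $0\in L^n(C)$ exactly when $n\in K_A$. So, using \eqref{eq:star} at each step,
  \[
    (R^*)^n\,T^*(L^*)^n\bigl(f(C)\bigr)=f\bigl(R^n\,TL^n(C)\bigr)=
    \begin{cases}f(C\oplus\{b\})&\text{if }n\in K_A,\\ f(C\oplus\varnothing)&\text{if }n\notin K_A.\end{cases}
  \]
  By the choice of $m$, the set
  \[E=\bigl\{n\bigm| m\in (R^*)^n\,T^*(L^*)^n\bigl(f(C)\bigr)\bigr\}\]
  is either $K_A\equiv_e A$ or $\overline{K_A}=A^\diamond$. As $L^*$, $T^*$ and $R^*$ are three fixed operators, the set $\{\langle n,D\rangle\mid\langle m,D\rangle\in (R^*)^n\,T^*(L^*)^n\}$ is c.e. It witnesses that $E\leq_e f(C)$, and $f(C)\equiv_e f(A)$.
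\end{proof}

Every operation that we applied to the inputs of $f$ has a Turing counterpart, so the argument also covers functions on a Turing degree. As in \cite{NC}, call $f$ \emph{uniformly $(T,e)$-invariant} if some function takes each pair of indices witnessing $X\equiv_T Y$ to a pair witnessing $f(X)\equiv_e f(Y)$. The next statement is implicit in \cite[Section 5]{NC}.

\begin{corollary}
  Every non-constant uniformly $(T,e)$-invariant function $f\colon\deg_T(A)\to\PN$ satisfies $A\oplus\overline{A}\leq_e f(A)$. In particular, Theorem~\ref{thm:bard} holds.
\end{corollary}

\begin{proof}
  Now \eqref{eq:star} holds for $\mathcal{X}\subseteq\deg_T(A)$ and Turing functionals $\Gamma$ and $\Delta$, with $\Gamma^*$ still an enumeration operator. In Lemma~\ref{lem:flag}, take Turing functionals $\Phi$ and $\Psi$, and let $\Gamma(X\oplus Y)$ be $\Phi(X)\oplus Y$ if $0\in Y$ and $X\oplus Y$ otherwise. The maps $\Pi$, $L$, $T$, $R$ and the maps that undo them are already Turing functionals. Hence the proof of Theorem~\ref{thm:main} applies with $A\oplus\overline{A}$ in place of $K_A$. It shows that $A\oplus\overline{A}$ or its complement $\overline{A}\oplus A$ is enumeration reducible to $f(A)$, and these two sets are enumeration equivalent.

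  An index for $X\leq_T Y$ can be converted into an index for $X\oplus\overline{X}\leq_e Y\oplus\overline{Y}$, and conversely. So, if $g$ is non-constant and uniformly Turing invariant, the first claim applies to $f(X)=g(X)\oplus\overline{g(X)}$ and yields $A\leq_T g(A)$.
\end{proof}

\section{Further Questions}

Both steps of the proof depend on $\Gamma^*$ being a single operator. Suppose that $u(\langle i,j\rangle)$ is only required to be a finite list of pairs, with the correct pair allowed to depend on $X$ and $Y$. Then Theorem~\ref{thm:main} fails, as the two-valued function $f(X)=X\cap\{0\}$ shows on any degree other than that of the c.e.\ sets. We do not know whether a finite range is the only obstruction.

\begin{question}
  Let $f\colon\deg_e(A)\to\PN$ be uniform in this weaker sense and have infinite range. Must $A\leq_e f(A)$ or $A^\diamond\leq_e f(A)$?
\end{question}

\end{document}
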